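\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\mad}{mad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Edge-coloring sparse graphs with $\Delta$ colors via pseudoforests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kowalik proved that a graph $G$ with $m$ edges and maximum degree $\Delta\ge 2\mad(G)$ can be $\Delta$-edge-colored in randomized time $O(m\mad(G)^3\log n)$ and in deterministic time $O(m\mad(G)^7\log n)$, where $\mad(G)$ is the maximum average degree.
We give a short proof of this theorem, with a single deterministic algorithm that runs in time $O(m\log\Delta)$.
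For $\Delta\ge 9$ the algorithm uses bipartite edge-coloring to split $G$ into at most two matchings and $\lfloor\Delta/3\rfloor$ pseudoforests of maximum degree at most three.
Smaller $\Delta$ needs only two local reductions.
The proof applies to multigraphs, and it also works under the assumption $\Delta\ge(\frac32+\epsilon)\mad(G)+2$.
\end{abstract}

\section{Introduction}

A \emph{$D$-edge-coloring} of a graph $G$ gives each edge one of $D$ colors so that edges with a common endpoint are colored differently.
This requires $D$ to be at least the maximum degree $\Delta=\Delta(G)$.
For simple graphs $\Delta+1$ colors are always enough~\cite{vizing64}, and it is NP-complete to decide whether $\Delta$ colors are~\cite{holyer}.
We consider a class of sparse graphs in which a $\Delta$-edge-coloring exists and can be found quickly.

Throughout, $n$ and $m$ are the numbers of vertices and edges.
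Graphs have no loops, and isolated vertices are discarded whenever they appear.
Parallel edges are allowed in our own statements and proofs.

\begin{table}[t]
\centering
\small
\begin{tabular}{c|c|c|c}
\toprule
Colors & Graph class & Time & Reference\\
\midrule
$\Delta+1$ & simple & $O(m\log\Delta)$ $^*$ & Assadi et al.~\cite{abb-rand}\\
$\Delta+1$ & simple & $m\,2^{O(\sqrt{\log\Delta})}\log n$ & Assadi et al.~\cite{abb-det}\\
$\Delta$ & bipartite & $O(m\log\Delta)$ & Cole, Ost and Schirra~\cite{cos}\\
$\Delta$ & simple planar, $\Delta\ge9$ & $O(n)$ & Cole and Kowalik~\cite{cole-kowalik}\\
$\Delta$ & simple, $\Delta\ge2\mad(G)$ & $O(m\mad(G)^3\log n)$ $^*$ & Kowalik~\cite{kowalik}\\
$\Delta$ & simple, $\Delta\ge2\mad(G)$ & $O(m\mad(G)^7\log n)$ & Kowalik~\cite{kowalik}\\
$\Delta$ & $\Delta\ge2\mad(G)$ & $O(m\log\Delta)$ & \textbf{Theorem~\ref{thm:main}}\\
$\Delta$ & $\Delta\ge(\frac32+\epsilon)\mad(G)+2$ & $O(m(\log\Delta+\epsilon^{-1}))$ & \textbf{Theorem~\ref{thm:three-halves}}\\
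\bottomrule
\end{tabular}
\caption{\label{table:results}Related edge-coloring algorithms. An asterisk marks the use of randomization.}
\end{table}

\subsection{Algorithms for general graphs}

With $\Delta+1$ colors the problem is now well understood.
Assadi, Behnezhad, Bhattacharya, Costa, Solomon and Zhang color every simple graph in randomized near-linear time~\cite{abb-rand} and in deterministic almost-linear time~\cite{abb-det}; see Table~\ref{table:results}.
A much older and easier algorithm uses $3\lceil\Delta/2\rceil$ colors.
It splits the graph into subgraphs of maximum degree two by a reduction to the bipartite case (see Karloff and Shmoys~\cite{karloff-shmoys}).
Our algorithm is a relative of this one.

\subsection{Algorithms for graph classes}

Bipartite graphs are $\Delta$-edge-colorable by K\H{o}nig's theorem, and Cole, Ost and Schirra~\cite{cos} find such a coloring in time $O(m\log\Delta)$.
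Simple planar graphs with $\Delta\ge9$ were $\Delta$-edge-colored in time $O(n\log n)$ by Chrobak and Nishizeki~\cite{chrobak-nishizeki}, and later in linear time by Cole and Kowalik~\cite{cole-kowalik}.
For simple graphs of arboricity $\alpha$, Elkin and Khuzman~\cite{elkin-khuzman} obtain $\Delta+\epsilon\alpha$ colors in near-linear time by splitting the graph along an orientation with small outdegrees.

\subsection{Uniformly sparse graphs and our result}

The \emph{maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over nonempty subgraphs $H$ of $G$.
The main theorem of Kowalik~\cite{kowalik} says that a simple graph with $\Delta\ge2\mad(G)$ can be $\Delta$-edge-colored in time $O(m\mad(G)^3\log n)$, in expectation and with high probability, and deterministically in time $O(m\mad(G)^7\log n)$.
We prove the following.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
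There is a deterministic algorithm that, given a graph $G$ with $m$ edges and maximum degree $\Delta\ge2\mad(G)$, finds a $\Delta$-edge-coloring of $G$ in time $O(m\log\Delta)$.
\end{restatable}

A simple graph with an edge has $\Delta<n$ and $\mad(G)\ge1$, so Theorem~\ref{thm:main} contains both parts of Kowalik's theorem.

Kowalik also asked whether the constant $2$ can be lowered.
For simple graphs the coloring is known to exist under weaker assumptions, for instance when $\mad(G)<\frac23(\Delta+1)$, by a theorem of Woodall~\cite{woodall}; see~\cite{cmsw} for recent work on the multigraph analogue.
The question is thus about running time, and our proof answers it.

\begin{theorem}
\label{thm:three-halves}
For $0<\epsilon\le1$, a graph $G$ with $m$ edges and maximum degree $\Delta\ge(\frac32+\epsilon)\mad(G)+2$ can be $\Delta$-edge-colored deterministically in time $O(m(\log\Delta+\epsilon^{-1}))$.
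\end{theorem}

\subsection{Sketch of our approach}

The proof in~\cite{kowalik}, which is the only one we know of, extends a partial coloring edge by edge.
It shows by discharging that Vizing's Adjacency Lemma applies to many edges, and it implements that lemma with fans and alternating paths.
It then bounds the total length of these paths twice, by a probabilistic argument with a martingale inequality and by a deterministic batching argument.
A further partition of the graph removes a polynomial dependence on $\Delta$.
We need none of these steps.

A \emph{pseudoforest} is a graph that can be oriented with all outdegrees at most one.
A pseudoforest of maximum degree at most three can be $3$-edge-colored greedily.
So if $\Delta=3p$, it is enough to split $G$ into $p$ such pseudoforests.
To do this we orient $G$ with outdegrees at most $p$ and indegrees at most $2p$.
One bipartite edge-coloring then distributes the arcs among $p$ classes, each of which has at most one arc leaving and at most two arcs entering any vertex.
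If $\Delta$ is not divisible by three, the same construction yields a matching that covers all vertices of maximum degree, and we remove it first.

The orientation is easy to compute because there is slack: no subgraph has more than $\Delta/4$ edges per vertex, while we allow outdegree $\lfloor\Delta/3\rfloor$.
Rounding destroys this slack only for a few values $\Delta\le8$, where two local reductions color the graph directly.

The decomposition comes from Wdowinski~\cite{wdowinski}, whose work is the closest to ours.
He combined an orientation theorem of Entringer and Tolman~\cite{entringer-tolman} with K\H{o}nig's theorem to split multigraphs into pseudoforests of bounded degree, and applied this to linear arboricity.
Lemma~\ref{lem:split} is his construction, and for $\Delta=3p$ the existence of our partition is a special case of his result.
He also corrects the residue of $\Delta$ by first deleting a subgraph, in his case a linear forest.
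Our orientation procedure is the push-relabel method of Goldberg and Tarjan~\cite{goldberg-tarjan}, analyzed by a geometric growth argument of the kind used in~\cite{brodal-fagerberg,kowalik06}.
The vertex identification in Section~\ref{sec:small} was used for linear arboricity by Basavaraju, Bishnu, Francis and Pattanayak~\cite{bbfp}.
Our contribution is to turn these ideas into an optimal proper edge-coloring for every $\Delta\ge2\mad(G)$.

\subsection{Organization of the paper}

Section~\ref{sec:partition} computes the orientation and the pseudoforests, and Section~\ref{sec:small} treats small maximum degree.
Theorems~\ref{thm:main} and~\ref{thm:three-halves} are proved in Section~\ref{sec:main}.
Section~\ref{sec:conclusion} contains remarks and open problems.

\section{Partition into pseudoforests}
\label{sec:partition}

We write $d(v)$ for the degree of a vertex $v$, and $d^+(v)$ and $d^-(v)$ for its outdegree and indegree in an orientation.
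A \emph{$d$-vertex} is a vertex of degree $d$.

\begin{lemma}
\label{lem:orient}
Let $D\ge3$ be an integer, $p=\lfloor D/3\rfloor$ and $0<\epsilon\le1$.
Suppose that $\Delta(G)\le D$ and $(1+\epsilon)\mad(G)\le2p$.
Then in time $O(m/\epsilon)$ one can orient $G$ so that $d^+(v)\le p$ and $d^-(v)\le D-p$ for every vertex $v$.
\end{lemma}

\begin{proof}
Join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex.
Every indegree is now at most $\lceil D/2\rceil\le D-p$.
Give each vertex $v$ the \emph{height} $h(v)=0$ and run Algorithm~\ref{alg:orient}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Lowering the outdegrees.}\label{alg:orient}
\While{some vertex $v$ has $d^+(v)>p$}{
  \eIf{there is an arc $v\to w$ with $h(w)<h(v)$}{reverse this arc\;}{$h(v)\gets h(v)+1$\;}
}
\end{algorithm}

The following conditions hold throughout.
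\begin{enumerate}[({I}1)]
\item Every vertex $v$ has $d^-(v)\le D-p$.
\item If $h(v)>0$, then $d^+(v)\ge p$.
\item Every arc $v\to w$ has $h(w)\ge h(v)-1$.
\end{enumerate}
Indeed, in a reversal the only vertex that loses an outgoing arc and gains an incoming one is $v$.
It still has $d^+(v)\ge p$, and hence $d^-(v)\le D-p$; moreover the new arc points to a higher vertex.
The height of $v$ is raised only when $d^+(v)>p$ and no arc goes from $v$ to a lower vertex.
By (I1), it remains to bound the running time.

At any moment, let $S_i=\{v: h(v)\ge i\}$.
For $i\ge1$, by (I2) at least $p|S_i|$ arcs have their tails in $S_i$, and by (I3) they all lie inside $S_{i-1}$.
Hence $p|S_1|\le m$ and
\[
p|S_i|\le\frac{\mad(G)}2\,|S_{i-1}|\le\frac{p|S_{i-1}|}{1+\epsilon}.
\]
Summing the geometric series gives
\begin{equation}
\label{eq:heights}
\sum_v h(v)=\sum_{i\ge1}|S_i|\le\frac mp\left(1+\frac1\epsilon\right).
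\end{equation}

We keep a list of the vertices with $d^+(v)>p$.
While $h(v)$ stays fixed, an edge at $v$ that fails the test in line~2 keeps failing it: heights never decrease, and an arc entering $v$ is reversed only if it comes from a higher vertex.
So for each value of $h(v)$ it suffices to pass once through the edges at $v$, remembering the current position.
By~\eqref{eq:heights} and $D\le5p$, the total time is
\[
O\Bigl(\sum_v(h(v)+1)\,d(v)\Bigr)=O\Bigl(m+D\sum_v h(v)\Bigr)=O(m/\epsilon).\qedhere
\]
\end{proof}

The only outside algorithm needed for our theorems is the following.

\begin{theorem}[Cole, Ost and Schirra~\cite{cos}]
\label{thm:bipartite}
A bipartite multigraph with $m$ edges and maximum degree at most $p$ can be $p$-edge-colored deterministically in time $O(m\log(p+1))$.
\end{theorem}

To obtain just the bounds of~\cite{kowalik}, one may use instead the elementary $O(m\log m)$-time algorithm of Alon~\cite{alon}.

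\begin{lemma}[cf.\ Wdowinski~\cite{wdowinski}]
\label{lem:split}
Given an orientation of $G$ with all outdegrees at most $p$, in time $O(m\log(p+1))$ one can partition its arcs into $F_1,\ldots,F_p$ so that in each $F_i$ every vertex $v$ has outdegree at most $1$ and indegree between $\lfloor d^-(v)/p\rfloor$ and $\lceil d^-(v)/p\rceil$.
\end{lemma}

\begin{proof}
Split each vertex $v$ into one \emph{out-copy} and $\lceil d^-(v)/p\rceil$ \emph{in-copies}.
The out-copy takes all arcs leaving $v$.
The in-copies take the arcs entering $v$ in groups of $p$, the last group possibly being smaller.
The resulting graph is bipartite and has maximum degree at most $p$.
Color it by Theorem~\ref{thm:bipartite} and let $F_1,\ldots,F_p$ be the color classes.
Each copy of $v$ meets each class at most once, and each of the $\lfloor d^-(v)/p\rfloor$ in-copies of degree $p$ meets every class.
\end{proof}

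\section{Graphs of small maximum degree}
\label{sec:small}

\begin{lemma}
\label{lem:small}
Let $4\le D\le8$ be an integer.
If $\Delta(G)\le D$ and $\mad(G)<6(D-1)/(D+2)$, then $G$ can be $D$-edge-colored in time $O(m)$.
\end{lemma}

\begin{proof}
We apply the following rules for as long as possible.
\begin{enumerate}[(R1)]
\item If an edge is adjacent to fewer than $D$ other edges, delete it.
\item If (R1) does not apply and a vertex $x$ has two distinct neighbors $y_1,y_2$ of degree $2$, delete $xy_1$ and $xy_2$ and identify $y_1$ with $y_2$.
\end{enumerate}
Observe that when (R1) does not apply,
\begin{enumerate}[$(a)$]
\item every edge $uv$ has $d(u)+d(v)\ge D+2$, so there are no $1$-vertices, and
\item every $2$-vertex has two distinct neighbors, both of degree $D$.
\end{enumerate}
(If both edges of a $2$-vertex went to the same vertex, each would be adjacent to at most $D-1$ other edges.)
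Thus (R2) creates a $2$-vertex and no loop.
Neither rule increases the degree of any other vertex.

Both rules can be undone while maintaining a $D$-edge-coloring.
For (R1), give the deleted edge a color missing from its adjacent edges.
For (R2), separate $y_1$ from $y_2$.
Their remaining edges have colors $a_1\ne a_2$, since they had a common endpoint.
There are two colors $b_1\ne b_2$ missing at $x$.
After exchanging their names if necessary, $b_1\ne a_1$ and $b_2\ne a_2$, and we give $xy_i$ the color $b_i$.

We claim that the rules remove all edges.
Suppose they stop at a graph with an edge, and let $H$ be its subgraph induced by the vertices of degree at least $3$.
By $(a)$, $H$ is nonempty.
Vertices created by (R2) have degree at most $2$, so $H$ is a subgraph of the original graph $G$.
By $(b)$, only $D$-vertices lose edges in passing to $H$, and each loses at most one because (R2) does not apply.
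So all degrees in $H$ are at least $3$.

Consider an edge $uv$ of $H$, and put $s=d_H(u)$ and $t=d_H(v)$.
Then $s+t\ge D+2$: this is $(a)$ if neither end lost an edge, and otherwise one of $s,t$ equals $D-1$.
Also $st\ge3(s+t-3)$, because $(s-3)(t-3)\ge0$.
Therefore
\[
\frac1s+\frac1t\le\frac{s+t}{3(s+t-3)}\le\frac{D+2}{3(D-1)}.
\]
Summed over all edges of $H$, the left-hand side gives $|V(H)|$.
Hence $2|E(H)|/|V(H)|\ge6(D-1)/(D+2)>\mad(G)$, a contradiction.

Each rule removes an edge, so there are at most $m$ steps.
As $D\le8$, a step affects the applicability of the rules at only $O(1)$ edges and vertices.
We can therefore maintain lists of candidates for both rules, and perform and undo each step, in constant time per step.
\end{proof}

\section{The main algorithm}
\label{sec:main}

\begin{lemma}
\label{lem:main}
Under the assumptions of Lemma~\ref{lem:orient}, the graph $G$ can be $D$-edge-colored deterministically in time $O(m(\log D+\epsilon^{-1}))$.
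\end{lemma}

\begin{proof}
Orient $G$ by Lemma~\ref{lem:orient} and compute $F_1,\ldots,F_p$ by Lemma~\ref{lem:split}.

Suppose first that $D=3p$.
All indegrees are at most $2p$, so each $F_i$ has maximum degree at most $3$.
We color $F_i$ with three colors of its own, as follows.
Repeatedly delete an edge incident with a $1$-vertex.
If anything remains, it has minimum degree at least $2$.
It also has no more edges than vertices, since its outdegrees are at most $1$.
Hence it is a disjoint union of cycles, which we color with the three colors.
Now put back the deleted edges in reverse order.
Each is adjacent to at most two colored edges when it returns, so it can be colored.
This uses $3p=D$ colors in total.

Suppose now that $D>3p$.
We find a matching $M$ that covers all $D$-vertices.
Every $D$-vertex has indegree at least $D-p\ge2p$, so at least two arcs of $F_1$ enter it.
The directed cycles of $F_1$ are vertex-disjoint, because its outdegrees are at most $1$.
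Thus for each $D$-vertex we can select an arc of $F_1$ that enters it and lies on no directed cycle of $F_1$.
Every vertex is the head of at most one selected arc and the tail of at most one, so the selected arcs form vertex-disjoint directed paths.
Every $D$-vertex lies on one of these paths and is not its first vertex.
Let $M$ consist of every second arc of each path, starting with the last arc.
Then $M$ is a matching that covers all vertices of the paths except possibly the first ones, as required.

Give $M$ the color $D$.
Since $\Delta(G-M)\le D-1$ and $\lfloor(D-1)/3\rfloor=p$, we can color $G-M$ recursively with $D-1$ colors.
There are at most two such recursive calls.
Apart from Lemmas~\ref{lem:orient} and~\ref{lem:split}, all steps take time $O(m)$.
\end{proof}

It remains to check that Lemmas~\ref{lem:small} and~\ref{lem:main} cover every value of $\Delta$.

\mainthm*

\begin{proof}
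The edges at a $\Delta$-vertex span at most $\Delta+1$ vertices.
So $\Delta\ge2\mad(G)\ge4\Delta/(\Delta+1)$, which gives $\Delta\ge3$.

If $4\le\Delta\le8$, then $\Delta^2-10\Delta+12<0$, that is, $\Delta/2<6(\Delta-1)/(\Delta+2)$.
Hence Lemma~\ref{lem:small} applies with $D=\Delta$.

Otherwise let $p=\lfloor\Delta/3\rfloor$.
Either $\Delta=3$, or $p\ge3$ and $\Delta\le3p+2$.
In both cases $\Delta\le\frac{11}3p$, so $\frac{12}{11}\mad(G)\le\frac6{11}\Delta\le2p$.
Hence Lemma~\ref{lem:main} applies with $D=\Delta$ and $\epsilon=\frac1{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three-halves}]
We have $\Delta\ge3$ and $2\lfloor\Delta/3\rfloor\ge\frac23(\Delta-2)\ge(1+\frac23\epsilon)\mad(G)$.
Apply Lemma~\ref{lem:main} with $D=\Delta$ and with $\frac23\epsilon$ in place of $\epsilon$.
\end{proof}

\section{Conclusion and further research}
\label{sec:conclusion}

When $\Delta\ge2\mad(G)$, an optimal edge-coloring can be found with at most three bipartite edge-colorings and linear additional time.
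The algorithm never needs to know $\mad(G)$.

For multigraphs the constant $\frac32$ in Theorem~\ref{thm:three-halves} is best possible.
Take a triangle with edge multiplicities $p$, $p$ and $p+1$, together with a disjoint star with $3p$ edges.
This graph has $\Delta=3p$ and $\mad(G)=2p+\frac23$, but its triangle needs $3p+1$ colors.

We leave two questions open.
\begin{enumerate}
\item Can simple graphs with $\Delta\ge c\mad(G)$ and $\Delta$ large be $\Delta$-edge-colored in quasilinear time for some constant $c<\frac32$?
By the example above, such an algorithm would have to use the absence of parallel edges.
\item Vizing~\cite{vizing65} showed that simple $k$-degenerate graphs with $\Delta\ge2k$ are $\Delta$-edge-colorable.
Can the coloring be found in time $O(m\log\Delta)$ under this assumption alone?
\end{enumerate}

\end{document}
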